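\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{The exact rate of convergence of Lloyd's algorithm on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lloyd--Max algorithm with $N$ levels converges with the factor $1-\frac{\pi^2}{4N^2}+o(N^{-2})$ per step for every density with a $C^2$ logarithm and log-concave tails. This rate does not depend on the density, holds from every starting point and cannot be improved. We also give an explicit bound for symmetric log-concave densities, and show that one corner in the density can destroy the uniqueness of the limit.
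\end{abstract}

Let $f=e^{-V}$ be a probability density with finite variance, positive and locally Lipschitz on an open interval $I=(\alpha,\omega)\subset\R$ and zero outside. For $N\ge2$, let $S_N$ be the set of vectors $x\in\R^N$ such that $\alpha\le x_1<\dots<x_N\le\omega$. The distortion
$$D(x)=\int_\R\min_{1\le i\le N}(y-x_i)^2f(y)\,dy$$
is the squared quadratic Wasserstein distance from $f$ to the probability measures carried by $\{x_1,\dots,x_N\}$. The $i$-th cell of $x$ is $(b_{i-1},b_i)$, where $b_0=-\infty$, $b_N=+\infty$ and $b_i=(x_i+x_{i+1})/2$ otherwise. Its mass is denoted by $p_i$. Lloyd's algorithm \cite{ll} iterates the map $T:S_N\to S_N$ given by
$$T(x)_i=m(b_{i-1},b_i),\qquad m(a,b)=\frac{\int_a^byf(y)\,dy}{\int_a^bf(y)\,dy}.$$
Since $\partial_iD(x)=2p_i(x_i-T(x)_i)$, the fixed points of $T$ are the critical points of $D$ in $S_N$. At least one of them is a global minimizer (\cite{gl}, Theorems 4.1 and 4.12). We work with the following class of densities.

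\begin{defn}
An endpoint of $I$ is called
\begin{description}
\item[hard] if it is finite and $V$ extends to a $C^2$ function in a neighbourhood of it,
\item[soft] if $V$ is convex near this endpoint and tends to $+\infty$ there.
\end{description}
The density $f$ is \emph{admissible} if $V\in C^2(I)$ and each endpoint is hard or soft.
\end{defn}

No convexity is required away from the endpoints. The class contains all positive $C^2$ densities on a compact interval, all finite Gaussian mixtures, and the Gamma and Beta laws with shape parameters at least $1$.

When $f$ is log-concave, the fixed point is unique \cite{fl,tr,k83}. If moreover $\ln f$ is not piecewise affine, Kieffer \cite{k82} proved geometric convergence for each fixed $N$. Without log-concavity, convergence results with no rate can be found in \cite{wu,dej,pcp}. For sufficiently smooth positive densities on a compact interval, uniqueness of the minimizer for large $N$ goes back to the theory of approximation with free knots \cite{bcsw,ch}.

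The algorithm slows down as $N$ grows. For the uniform law, $T$ is affine with contraction factor $\cos^2\frac{\pi}{2N}$ (see \cite{dfg}). Du, Emelianenko and Ju \cite{dej} obtained a local factor of the form $1-c/N^2$ for smooth strongly log-concave densities on a bounded interval, and studied the rate numerically for other densities. To our knowledge, it has remained open whether this order holds for general densities, what the best constant $c$ is, and how many steps are needed before the local rate applies. We answer these three questions for admissible densities. The constant is always $\pi^2/4$, and the transient lasts $O(N^2)$ steps unless the starting point is superexponentially large.

\section{Main results}

Throughout, $\|\cdot\|$ is the maximum norm, vectors are compared coordinatewise, $J(x)$ is the Jacobian matrix of $T$ at $x$, and
$$\ell(x)=N\big(N+\ln(1+\|x\|)\big).$$
Constants may depend on $f$ but never on $N$ or $x$.

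\begin{thm}\label{main}
Let $f$ be admissible. For all large $N$, the map $T$ has exactly one fixed point $x^*\in S_N$, and the spectral radius $\rho_N$ of $J(x^*)$ satisfies
$$\lim_{N\to\infty}N^2(1-\rho_N)=\frac{\pi^2}{4}.$$
Moreover, if $0<\lambda<\pi^2/4<\Lambda$, there are $c,C>0$ such that the following holds for all large $N$.
\begin{enumerate}
\item[(i)] For every $x\in S_N$ and all integers $\tau\ge C\ell(x)$ and $t\ge0$,
$$\|T^{\tau+t}(x)-x^*\|\le(1-\lambda/N^2)^t.$$
\item[(ii)] There is $x\in S_N$ with $\|x-x^*\|\le1$ such that, for all $t\ge0$,
$$\|T^t(x)-x^*\|\ge c\,(1-\Lambda/N^2)^t.$$
\end{enumerate}
\end{thm}

Our second theorem, proved in Section \ref{secrough}, concerns densities that need not be smooth. A vector is called symmetric if $x_{N+1-i}=-x_i$ for all $i$.

\begin{thm}\label{rough}
\begin{enumerate}
\item[(i)] If $f$ is even and log-concave, then for all $N\ge2$, all $t\ge0$ and all symmetric $x,x'\in S_N$,
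$$\|T^t(x)-T^t(x')\|\le N\cos^{2t}\Big(\frac{\pi}{2N}\Big)\|x-x'\|.$$
\item[(ii)] If $f(y)$ is proportional to $e^{L|y|}$ on $I=(-1,1)$ with $L>3\ln3$, then $D$ has at least two global minimizers in $S_N$ for every large odd $N$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{itemize}
\item Lemma \ref{apriori} below gives $\|x^*\|=O(\ln N)$. Hence, by Theorem \ref{main}, the number of steps needed to reach and keep an error at most $\varepsilon$, in the worst case over $\|x\|\le e^N$, is equivalent to $\frac{4}{\pi^2}N^2\ln\frac1\varepsilon$ as $N\to\infty$ and $\varepsilon\to0$, at any relative speed.
\item At a fixed point,
\begin{equation}\label{hess}
\nabla^2D(x^*)=2\,{\rm diag}(p_i)\,({\rm Id}-J(x^*)).
\end{equation}
So $J(x^*)$ has real eigenvalues, and in Theorem \ref{main} the Hessian is positive definite for large $N$.
\item Since the rate is universal, the algorithm can be accelerated with a parameter that does not depend on $f$. Consider Polyak's iteration \cite{po} $x^{t+1}=T(x^t)+\beta(x^t-x^{t-1})$ with $\beta=(1-\frac{3}{2N})^2$. For large $N$, each eigenvalue $\rho$ of $J(x^*)$ lies in $[-1,1-\frac{9}{4N^2}]$, so that $|\rho+\beta|\le2\sqrt\beta$. Both roots of $z^2-(\rho+\beta)z+\beta$ then have modulus $\sqrt\beta$. The iteration therefore converges locally with the asymptotic factor $1-\frac{3}{2N}$.
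\item The $C^2$ assumption cannot be replaced by a Lipschitz one. Uniqueness fails by Theorem \ref{rough}(ii). The rate fails for $f(y)=\frac12e^{-|y|}$ and even $N$: then $V$ is affine on each cell of $x^*$, the rows of $J(x^*)$ sum to $1$ by \eqref{AB} below, and $\rho_N=1$.
\item We do not estimate how large $N$ must be in Theorem \ref{main}, and we do not treat tails heavier than exponential.
\end{itemize}
\end{rem}

Until the end of Section \ref{seclocal}, $f$ is admissible. We set $\theta_i=(i-\frac12)/N$ and identify a function $w$ on $(0,1)$ with the vector $(w(\theta_i))_{1\le i\le N}$. We use the companding function of Panter and Dite \cite{pd} and its inverse,
$$\Phi(y)=\frac1Z\int_\alpha^yf^{1/3},\qquad Z=\int_If^{1/3},\qquad X=\Phi^{-1}.$$
Let $\Theta$ be the interval $(0,1)$, with $0$ added if $\alpha$ is hard and $1$ added if $\omega$ is hard. The function $X$ is $C^3$ on $\Theta$, and
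\begin{equation}\label{X}
X'=Ze^{V(X)/3},\qquad X''=\tfrac13V'(X)X'^2.
\end{equation}

It is convenient to define $m(a,b)$ for all arguments. We project $a$ and $b$ on $[\alpha,\omega]$ and take the mean of $f$ between the two projections, or their common value if they coincide. The function $m$ is then symmetric, continuous and nondecreasing in each variable. Thus $T$ extends to a continuous and \emph{order preserving} map on $\R^N$.

Theorem \ref{main} follows from a global estimate, proved in Section \ref{secglobal}, and a local one, proved in Section \ref{seclocal}.

\begin{prop}\label{global}
For every $\varepsilon>0$ there is $C$ such that, for all large $N$, every fixed point $x^*\in S_N$, every $x\in S_N$ and every $t\ge C\ell(x)$, one has $\|T^t(x)-x^*\|\le\varepsilon$.
\end{prop}

\begin{prop}\label{local}
Let $0<\lambda<\pi^2/4<\Lambda$. There are $s_0>0$ and Lipschitz functions $w^+>0$ and $w^-\ge0$ on $[0,1]$, with $w^-(\frac12)>0$, such that for all large $N$, every fixed point $x^*\in S_N$ and every $s\in[0,s_0]$, one has $x^*+sw^-\in S_N$ and
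\begin{align}
T(x^*+sw^+)&\le x^*+(1-\lambda/N^2)sw^+,\label{sup1}\\
T(x^*-sw^+)&\ge x^*-(1-\lambda/N^2)sw^+,\label{sup2}\\
T(x^*+sw^-)&\ge x^*+(1-\Lambda/N^2)sw^-.\label{sub}
\end{align}
\end{prop}

\begin{rem}
Both proofs are guided by one computation. If $\Phi(x_i)=Y(\theta_i)$ for a smooth profile $Y$, one step of the algorithm adds approximately $Y''/(4N^2)$ to $Y$. In these coordinates the density disappears and the algorithm resembles the linear heat equation. The factor $\pi^2$ is the best constant in the Poincar\'e inequality on $(0,1)$ with zero boundary values. By contrast, the unpreconditioned gradient flow of $D$ has a nonlinear limit, studied in \cite{cgi} for densities close to a constant. We turn the computation into bounds by using barriers, as is customary for monotone schemes \cite{bs}. It is not valid in the tails, where the cells need not be small, and there we use convexity of $V$ instead.
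\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x^*$ be a minimizer of $D$ in $S_N$. Take $w^\pm$ and $s_0$ from Proposition \ref{local}, and decrease $s_0$ so that $s_0w^\pm\le1$. Set $q=1-\lambda/N^2$ and $q'=1-\Lambda/N^2$. Proposition \ref{global} with $\varepsilon=s_0\min w^+$ gives the case $t=0$ of
$$x^*-q^ts_0w^+\le T^{\tau+t}(x)\le x^*+q^ts_0w^+.$$
The general case follows by induction from \eqref{sup1} and \eqref{sup2}, because $T$ preserves the order. This proves (i). Taking for $x$ another fixed point proves uniqueness.

In the same way, \eqref{sub} gives $T^t(x^*+s_0w^-)\ge x^*+q'^ts_0w^-$, which proves (ii).

Finally, differentiating at $s=0$ gives $J(x^*)w^+\le qw^+$ and $J(x^*)w^-\ge q'w^-$. The matrix $J(x^*)$ has nonnegative entries, so $q'\le\rho_N\le q$. It remains to let $\lambda$ and $\Lambda$ tend to $\pi^2/4$.
\end{proof}

\section{Proof of Proposition \ref{global}}\label{secglobal}

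We begin with a single cell. For $\alpha<a<b<\omega$, let $p=\int_a^bf$, let $\xi$ have density $f/p$ on $(a,b)$, and write $A=\partial_am(a,b)$ and $B=\partial_bm(a,b)$. Differentiation and an integration by parts give
\begin{equation}\label{AB}
A=\frac{f(a)(m-a)}{p},\qquad B=\frac{f(b)(b-m)}{p},\qquad1-A-B={\rm Cov}(\xi,V'(\xi)).
\end{equation}
The sign of $1-A-B$ is the basis of the classical uniqueness proofs \cite{fl,tr}. If an argument is infinite or lies outside $[\alpha,\omega]$, the corresponding derivative is $0$, and the other one is obtained by letting this argument tend to the endpoint of $I$. So, if $x$ has increasing coordinates and none of $b_1,\dots,b_{N-1}$ equals $\alpha$ or $\omega$,
\begin{equation}\label{jac}
(J(x)w)_i=A_i\frac{w_{i-1}+w_i}{2}+B_i\frac{w_i+w_{i+1}}{2},
\end{equation}
where $A_i,B_i\ge0$ refer to the $i$-th cell and $A_1=B_N=0$.

\begin{lem}\label{cell}
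\begin{enumerate}
\item[(i)] Let $[a,b]$ vary in a compact interval on which $V$ is $C^2$. With $y=(a+b)/2$ and $h=b-a\to0$, one has uniformly
$$m=y-\frac{V'(y)}{12}h^2+O(h^3),\quad A+B=1-\frac{V''(y)}{12}h^2+o(h^2),\quad B-A=-\frac{V'(y)}{3}h+O(h^2).$$
\item[(ii)] Let $a<b<\omega$, with $a,b\ne\alpha$ unless $a=-\infty$. If $V$ is convex and nonincreasing on $I\cap(a,b)$, then
\begin{equation}\label{tail}
Au+Bv\le\frac{u+v}{2}\qquad\mbox{whenever }u\ge v\ge0.
\end{equation}
\item[(iii)] Let $\alpha<a<b\le+\infty$, and let $\tilde f$ be positive on $(a,b)$, with finite mass and mean $\tilde m(a,b)$. If $f/\tilde f$ is nonincreasing on $(a,b)$, then $m(a,b)\le\tilde m(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The expansions of $m$ and $B-A$ follow from $f(y+r)=f(y)(1-V'(y)r+O(r^2))$ and \eqref{AB}. For the remaining one, let $\xi'$ be an independent copy of $\xi$. Then
$${\rm Cov}(\xi,V'(\xi))=\tfrac12{\mathbb E}\big[(\xi-\xi')(V'(\xi)-V'(\xi'))\big]=(V''(y)+o(1))\,{\rm Var}(\xi),$$
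and ${\rm Var}(\xi)\sim h^2/12$.

(ii) Suppose first that $a>\alpha$. Since $V'$ is nondecreasing, \eqref{AB} gives $A+B\le1$. The distribution function $G$ of $\xi$ is convex on $[a,b]$, so
$$A=G'(a)(m-a)\le G(m)\le{\mathbb E}\,G(\xi)=\tfrac12.$$
In the other cases $A=0$, and $B\le1$ by passing to the limit. Thus $Au+Bv=A(u-v)+(A+B)v\le(u+v)/2$.

(iii) If $a\ge\omega$, then $m(a,b)=\omega\le\tilde m(a,b)$. Otherwise, use that $y$ and $(f/\tilde f)(y)$ have nonpositive covariance under the normalized density $\tilde f$.
\end{proof}

The reflection $y\mapsto-y$, $i\mapsto N+1-i$ exchanges the two endpoints. Every statement about one of them therefore has a mirror version, which we use freely. The next lemma brings the points back from infinity.

\begin{lem}\label{apriori}
If $\omega=+\infty$, there is $C$ such that, for all $N\ge2$, $x\in S_N$ and $t\ge C\ell(x)$,
$$T^t(x)_i\le C\ln\frac{2N}{N+1-i},\qquad1\le i\le N.$$
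\end{lem}

\begin{proof}
There are $a_0\in I$ and $\gamma>0$ such that $V'\ge\gamma$ on $[a_0,\infty)$. Comparing $f$ with $e^{-\gamma y}$ by Lemma \ref{cell}(iii), we get for $a_0\le a<b$ and $h=b-a$
$$m(a,\infty)\le a+\frac1\gamma,\qquad m(a,b)\le\frac{a+b}{2}-\Big(\frac h2\coth\frac{\gamma h}{2}-\frac1\gamma\Big).$$
The term in brackets is positive, and is equivalent to $\gamma h^2/12$ at $0$ and to $h/2$ at infinity. So it is at least $g(h)=\min(h/4,ch^2)$ for some $c>0$. As $g(h)/h$ is nondecreasing, $g$ is superadditive.

Fix $L\ge\max(\frac{1}{2c},\frac{2}{\gamma\ln2})$. For $k>0$, define
$$z(k)_i=a_0+ki+L\ln\frac{N+1}{N+1-i},\qquad0\le i\le N.$$
Write $z=z(k)$, let $1\le i<N$ and put $j=N+1-i\ge2$. The interval with ends $(z_{i-1}+z_i)/2$ and $(z_i+z_{i+1})/2$ has
$$\mbox{midpoint }\ z_i+\frac L4\ln\frac{j^2}{j^2-1}\le z_i+\frac{L}{2j^2},\qquad\mbox{length }\ k+\frac L2\ln\frac{j+1}{j-1}\ge k+\frac Lj.$$
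Since $g(L/j)\ge L/(2j^2)$, we obtain $T(z)_i\le z_i-g(k)$. For $i=1$ we have also used that replacing $b_0=-\infty$ by $(z_0+z_1)/2$ increases $m$. For $i=N$,
$$T(z)_N\le z_N-\frac{k+L\ln2}{2}+\frac1\gamma\le z_N-g(k).$$
Therefore $T(z(k))\le z(k-g(k)/N)$.

Set $k_0=1+|a_0|+\|x\|$ and $k_{t+1}=k_t-g(k_t)/N>0$. By induction, $T^t(x)\le z(k_t)$. While $k_t\ge1/(4c)$, each step multiplies $k_t$ by $1-1/(4N)$. Afterwards, each step increases $1/k_t$ by at least $c/N$. Hence $k_t\le1/N$ for $t\ge C\ell(x)$, and the lemma follows.
\end{proof}

\begin{lem}\label{coarse}
For every $\delta\in(0,\frac12)$ there is $C$ such that, for all large $N$, all $x\in S_N$ and all $t\ge C\ell(x)$,
$$\max_i|\Phi(T^t(x)_i)-\theta_i|\le4\delta.$$
\end{lem}

\begin{proof}
By reflection, it is enough to bound $\Phi(T^t(x)_i)-\theta_i$ from above.

We first choose an auxiliary potential $\tilde V\in C^2((\alpha,\infty))$. If $\omega=\infty$, let $\tilde V=V$. If $\omega$ is hard, let $\tilde V$ be a $C^2$ extension of $V$. If $\omega$ is finite and soft, take $\zeta>0$ so small that $V'\ge0$ on $[\omega-\zeta,\omega)$. Let $\tilde V=V$ up to $\omega-\zeta$, and beyond this point let $\tilde V'$ be $V'$ times a smooth cutoff that decreases from $1$ to $0$ on $[\omega-\zeta,\omega-\zeta/2]$.

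Define $\tilde m$, $\tilde\Phi$ and $\tilde X=\tilde\Phi^{-1}$ from $\tilde f=e^{-\tilde V}$, keeping the same constant $Z$. In all three cases $m\le\tilde m$ on $(\alpha,\infty)^2$ by Lemma \ref{cell}(iii), and $\Phi\le\tilde\Phi$. Also $\tilde\Phi(\omega)\le1+\delta$. In the third case this holds for small $\zeta$, because $\tilde f\le f(\omega-\zeta)$ on $[\omega-\zeta,\omega]$.

There are $R\in(\alpha,\infty)$ and $t_1\le C\ell(x)$ such that $x^t=T^{t_1+t}(x)$ satisfies $x_i^t\le R$ whenever $t\ge0$ and $\theta_i\le1-\delta$. Indeed, one can take $R=\omega$ if $\omega$ is finite, and use Lemma \ref{apriori} otherwise. Let
$$Y_t(\theta)=\theta+2\delta+2s_t\cos\theta,\qquad s_t=\max\Big(\delta,\Big(1-\frac{1}{8N^2}\Big)^t\Big).$$
We claim that, for large $N$,
\begin{equation}\label{claim}
\tilde\Phi(x_i^t)\le Y_t(\theta_i)\qquad\mbox{for all }t\ge0\mbox{ and }1\le i\le N.
\end{equation}
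Since $2\cos\theta\ge1$ on $[0,1]$, the right-hand side is at least $1+\delta$ when $t=0$ or $\theta_i>1-\delta$. So \eqref{claim} holds in these cases.

Assume \eqref{claim} at time $t$, and consider an index with $\theta_i\le1-\delta$, so that $i<N$. If $Y_{t+1}(\theta_i)\ge\tilde\Phi(R)$, there is nothing to prove. Otherwise, for large $N$, the function $Y_t$ maps $[\theta_{i-1},\theta_{i+1}]$ into $[\delta,\tilde\Phi(R+1)]$. On this interval $z=\tilde X\circ Y_t$ takes its values in a fixed compact subset of $(\alpha,\infty)$ and has three uniformly bounded derivatives. By the induction hypothesis, the monotonicity of $m$ and Lemma \ref{cell}(i) for $\tilde V$,
\begin{align*}
x_i^{t+1}&\le\tilde m\Big(\frac{z(\theta_{i-1})+z(\theta_i)}{2},\frac{z(\theta_i)+z(\theta_{i+1})}{2}\Big)\\
&=z(\theta_i)+\frac{1}{N^2}\Big(\frac{z''}{4}-\frac{\tilde V'(z)z'^2}{12}\Big)(\theta_i)+O(N^{-3}).
\end{align*}
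This also covers $i=1$, where $b_0=-\infty$. By \eqref{X} for $\tilde X$, the last bracket equals $\tilde X'(Y_t)Y_t''/4$. Applying $\tilde\Phi$, we find
$$\tilde\Phi(x_i^{t+1})\le Y_t(\theta_i)-\frac{2s_t\cos\theta_i}{4N^2}+O(N^{-3})\le Y_t(\theta_i)-\frac{2s_t\cos\theta_i}{8N^2}\le Y_{t+1}(\theta_i)$$
for large $N$, since $s_t\ge\delta$. This proves \eqref{claim}. For $t\ge8N^2\ln(1/\delta)$ one has $s_t=\delta$, and thus $\Phi(x_i^t)\le\theta_i+4\delta$.
\end{proof}

Applied to fixed points, the lemma shows that
\begin{equation}\label{fp}
\max_i|\Phi(x_i^*)-\theta_i|\to0\qquad\mbox{as }N\to\infty,
\end{equation}
uniformly over the fixed points $x^*\in S_N$. From now on, fix $\eta\in(0,\frac18)$ such that $V$ is convex and nonincreasing on $(\alpha,X(3\eta)]$ if $\alpha$ is soft, and convex and nondecreasing on $[X(1-3\eta),\omega)$ if $\omega$ is soft.

\begin{proof}[Proof of Proposition \ref{global}]
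The function $X$ is continuous on $(0,1)$ and extends continuously to each end that corresponds to a finite endpoint of $I$. By \eqref{fp} and Lemma \ref{coarse} with a small $\delta$, there is $t_1\le C\ell(x)$ such that $d^t=T^{t_1+t}(x)-x^*$ satisfies $|d_i^t|\le\varepsilon$ for all $t\ge0$ and all $i$, with two possible exceptions. These are the indices with $\theta_i<\eta$ if $\alpha=-\infty$, and those with $\theta_i>1-\eta$ if $\omega=+\infty$. By reflection, it suffices to treat the first exception.

Let $n$ be the first index with $\theta_n\ge\eta$. We may assume that $x_n^*$ and all the $T^{t_1+t}(x)_n$ are at most $X(3\eta)$. After increasing $t_1$, the mirror version of Lemma \ref{apriori}, applied to $x$ and to $x^*$, gives $|d_i^0|\le C_1\ln(2N/i)$ for $i\le n$.

Every vector on the segment from $x^*$ to $T^{t_1+t}(x)$ has increasing coordinates, and its first $n-1$ cells lie in $(-\infty,X(3\eta)]$. By the mean value theorem, for $i<n$,
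\begin{equation}\label{mv}
|d_i^{t+1}|\le A\frac{|d_{i-1}^t|+|d_i^t|}{2}+B\frac{|d_i^t|+|d_{i+1}^t|}{2},
\end{equation}
where $A,B\ge0$ depend on $i$ and $t$ and satisfy \eqref{tail}, and $A=0$ if $i=1$.

For $j\in\Z$, define
$$u_j^0=C_1\ln^+\frac{2N}{\max(|j|,1)},\qquad u_j^{t+1}=\frac{u_{j-1}^t+2u_j^t+u_{j+1}^t}{4}.$$
By induction, each $u^t$ is even and nonincreasing in $|j|$. Then \eqref{mv}, \eqref{tail} and $|d_n^t|\le\varepsilon$ give, again by induction, $|d_i^t|\le\varepsilon+u_i^t$ for $1\le i\le n$. Moreover,
$$\max_ju_j^t\le4^{-t}\binom{2t}{t}\sum_ju_j^0\le\frac{C_2N}{\sqrt t}.$$
So $|d_i^t|\le2\varepsilon$ for $t\ge(C_2N/\varepsilon)^2$. As $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Proposition \ref{local}}\label{seclocal}

Let $x^*\in S_N$ be a fixed point and $\Delta_i=x_{i+1}^*-x_i^*$ for $1\le i<N$. All estimates in this section are uniform in the choice of $x^*$.

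\begin{lem}\label{gaps}
Let $K\subset\Theta$ be a compact interval. Uniformly over $\theta_i\in K$, one has $x_i^*-X(\theta_i)\to0$ and, for $i<N$, $N\Delta_i-X'(\theta_i)\to0$. Moreover, there is $c>0$ such that $\min_i\Delta_i\ge c/N$ for all large $N$.
\end{lem}

\begin{proof}
We may assume that $K$ has positive length $|K|$. The first limit follows from \eqref{fp}, which also shows that the gaps $\Delta_i$ with $\theta_i\in K$ tend to $0$ uniformly.

For $1<i<N$, the $i$-th cell has midpoint $y_i=x_i^*+(\Delta_i-\Delta_{i-1})/4$ and length $h_i=(\Delta_{i-1}+\Delta_i)/2$. Its mean is $x_i^*$. When $\theta_{i-1},\theta_i\in K$, Lemma \ref{cell}(i) therefore gives $\Delta_i-\Delta_{i-1}=V'(y_i)h_i^2/3+O(h_i^3)$. Hence
\begin{equation}\label{ratio}
\ln\frac{\Delta_i}{\Delta_{i-1}}=\frac{V(b_i)-V(b_{i-1})}{3}+O(h_i^2).
\end{equation}
The sum of these $h_i^2$ tends to $0$. So there is a number $\kappa_N$ such that $\Delta_if(b_i)^{1/3}=\kappa_N(1+o(1))$ uniformly over $\theta_i\in K$. It follows that
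$$Z\big(\Phi(x_{i+1}^*)-\Phi(x_i^*)\big)=\kappa_N(1+o(1)).$$
Summing over $\theta_i\in K$ and using \eqref{fp}, we get $Z|K|\sim N|K|\kappa_N$. With \eqref{X}, this proves the second limit.

It remains to bound the gaps from below near a soft endpoint, say $\alpha$. Let $n$ be the first index with $\theta_n\ge\eta$. For $2\le i\le n$, the density is nondecreasing on the $i$-th cell. Thus $x_i^*\ge y_i$, that is, $\Delta_{i-1}\ge\Delta_i$. So the first $n$ gaps are at least $\Delta_n$, which is of order $1/N$.
\end{proof}

\begin{lem}\label{lin}
Let $K\subset\Theta$ be a compact interval, $w$ a Lipschitz function on $[0,1]$, $\varphi\in C^2([0,1])$ and $\psi=X'\varphi$. For every $\varepsilon>0$ there is $s_0>0$ such that the following holds for all large $N$ and all $|r|\le s_0$. The vector $x^*+rw$ has increasing coordinates. If $\theta_i\in K$ and both ends of the $i$-th cell of $x^*+rw$ lie in $I$, then
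$$\Big|N^2\big((J(x^*+rw)\psi)_i-\psi_i\big)-\tfrac14X'(\theta_i)\varphi''(\theta_i)\Big|\le\varepsilon.$$
\end{lem}

\begin{proof}
The first assertion follows from $\Delta_i\ge c/N$ and $|w_{i+1}-w_i|=O(1/N)$.

For the second, note that $1<i<N$. By Lemma \ref{gaps}, the midpoint $y$ and the length $h$ of the cell satisfy
$$y=X(\theta_i)+O(|r|)+o(1),\qquad Nh=X'(\theta_i)+O(|r|)+o(1).$$
We rewrite \eqref{jac} as
$$(J\psi)_i-\psi_i=(A_i+B_i-1)\psi_i+\frac{A_i+B_i}{4}(\psi_{i+1}-2\psi_i+\psi_{i-1})+\frac{B_i-A_i}{4}(\psi_{i+1}-\psi_{i-1}).$$
The function $\psi$ is $C^2$ on $\Theta$. By Lemma \ref{cell}(i), as $N\to\infty$ and $r\to0$, the product of this expression with $N^2$ is uniformly close to the value at $\theta_i$ of
$$-\frac{V''(X)X'^2}{12}\psi+\frac14\psi''-\frac{V'(X)X'}{6}\psi'.$$
For $\psi=X'\varphi$, this function equals
$$\frac14X'\varphi''+\Big(\frac{X''}{2}-\frac{V'(X)X'^2}{6}\Big)\varphi'+\Big(\frac{X'''}{4}-\frac{V'(X)X'X''}{6}-\frac{V''(X)X'^3}{12}\Big)\varphi.$$
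The first bracket vanishes by \eqref{X}. The second is half the derivative of the first, so it vanishes too.
\end{proof}

\begin{proof}[Proof of \eqref{sup1} and \eqref{sup2}]
Choose $k\in(0,\pi)$ with $k^2/4>\lambda$, and set
$$\psi(\theta)=X'(\theta)\cos\big(k(\theta-\tfrac12)\big),\qquad\chi(\theta)=M\cos\big(4\min(\theta,1-\theta,\tfrac14)\big),\qquad w^+=\min(\psi,\chi).$$
The function $\psi$ is positive on $\Theta$. By \eqref{X}, it tends to $+\infty$ at each soft end, that is, at each point of $[0,1]\setminus\Theta$. Since $\chi\ge M/2$, we can choose $M$ so large that $\chi>\psi$ at all points at distance at least $\eta$ from the soft ends. The function $w=w^+$ is positive and Lipschitz on $[0,1]$. The set where $w=\psi$ is contained in a compact interval $K\subset\Theta$.

Each of the boundaries $b_1,\dots,b_{N-1}$ of $x^*+rw$ is strictly increasing in $r$. So $J=J(x^*+rw)$ is given by \eqref{jac} except for finitely many $r\in[-s_0,s_0]$. We claim that, for small $s_0$, large $N$ and all the other $r$,
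\begin{equation}\label{Jw}
(Jw)_i\le(1-\lambda/N^2)w_i,\qquad1\le i\le N.
\end{equation}
Integrating \eqref{Jw} in $r$ over $[0,s]$ and over $[-s,0]$ gives \eqref{sup1} and \eqref{sup2}. There are three cases.

\emph{Case 1: $\chi_i<\psi_i$.} Then $\theta_i$ is within distance $\eta$ of a soft end, say $\theta_i<\eta$. By \eqref{fp}, the $i$-th cell lies to the left of $X(3\eta)$ when $s_0$ is small. For $j=i-1,i,i+1$ we have $\chi_j=M\cos4\theta_j$, and $\chi_{i-1}\ge\chi_{i+1}$. This includes $i=1$, because $\theta_0=-\theta_1$. By \eqref{tail},
$$(Jw)_i\le(J\chi)_i\le\frac{\chi_{i-1}+2\chi_i+\chi_{i+1}}{4}=\cos^2\Big(\frac2N\Big)w_i.$$
This implies \eqref{Jw} for large $N$, since $\lambda<4$.

\emph{Case 2: $w_i=\psi_i$ and both ends of the cell lie in $I$.} By Lemma \ref{lin},
$$(Jw)_i\le(J\psi)_i\le\Big(1-\frac{k^2}{4N^2}\Big)\psi_i+\frac{\varepsilon}{N^2}.$$
It suffices to take $\varepsilon=(k^2/4-\lambda)\min_K\psi$.

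\emph{Case 3: $w_i=\psi_i$ and an end of the cell is not in $I$.} Say $b_{i-1}\le\alpha$. Since $\theta_i\in K$ and $s_0$ is small, Lemma \ref{gaps} shows that $\alpha$ is hard and that $b_i\le\alpha+O(s_0)+o(1)$. Here $A_i=0$. If $b_i<\alpha$, then $B_i=0$. Otherwise $B_i=\frac12+O(b_i-\alpha)\le\frac23$ by Lemma \ref{cell}(i). Hence $(Jw)_i\le(w_i+w_{i+1})/3$. This gives \eqref{Jw} for large $N$, because $w$ is Lipschitz and bounded away from $0$.
\end{proof}

\begin{proof}[Proof of \eqref{sub}]
Choose $k\in(\pi,2\pi)$ with $k^2/4<\Lambda$, and set
$$a=-\tfrac12\cos\tfrac k2>0,\qquad\varphi(\theta)=\cos\big(k(\theta-\tfrac12)\big)+a,\qquad\psi=X'\varphi,\qquad w^-=\max(\psi,0).$$
Since $\varphi(0)=\varphi(1)<0$, the function $w^-$ is Lipschitz and its support is a compact interval $K\subset(0,1)$. Also $w^-(\frac12)>0$. By Lemma \ref{gaps}, $x^*+rw^-\in S_N$ for $0\le r\le s_0$, if $s_0$ is small and $N$ is large.

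Let $J=J(x^*+rw^-)$. If $w_i^->0$, then $1<i<N$. As $\varphi''=-k^2\varphi+k^2a$, Lemma \ref{lin} with $\varepsilon=\frac14k^2a\min_KX'$ gives
$$(Jw^-)_i\ge(J\psi)_i\ge\Big(1-\frac{k^2}{4N^2}\Big)\psi_i\ge\Big(1-\frac{\Lambda}{N^2}\Big)w_i^-.$$
If $w_i^-=0$, the inequality between the two extreme terms is obvious. Integrating in $r$ over $[0,s]$ gives \eqref{sub}.
\end{proof}

\section{Proof of Theorem \ref{rough}}\label{secrough}

Formulas \eqref{AB} and \eqref{jac} and Lemma \ref{cell}(ii) only require $V$ to be locally Lipschitz on $I$, so they are available here.

\begin{proof}[Proof of (i)]
The map $T$ preserves symmetry. Let $d^t=T^t(x)-T^t(x')$ and $w_i=\cos\pi\theta_i$. For $1\le i\le N/2$ one has $1\ge w_i\ge\sin\frac{\pi}{2N}\ge1/N$. Set
$$M_t=\max_{1\le i\le N/2}\frac{|d_i^t|}{w_i}.$$
Then $\|d^t\|\le M_t$ and $M_0\le N\|x-x'\|$. For $1\le i\le N/2$,
$$|d_i^t+d_{i+1}^t|\le M_t(w_i+w_{i+1}).$$
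Indeed, both sides vanish if $i=N/2$, and $d_{i+1}^t=w_{i+1}=0$ if $i=(N-1)/2$.

For such $i$, the $i$-th cell of a symmetric vector lies in $(-\infty,0]$, where $V$ is convex and nonincreasing. Moreover $w_{i-1}+w_i\ge w_i+w_{i+1}\ge0$. The mean value theorem, \eqref{jac} and \eqref{tail} give
$$|d_i^{t+1}|\le M_t\,\frac{w_{i-1}+2w_i+w_{i+1}}{4}=M_t\cos^2\Big(\frac{\pi}{2N}\Big)w_i.$$
So $M_{t+1}\le\cos^2(\frac{\pi}{2N})M_t$, which proves (i).
\end{proof}

\begin{proof}[Proof of (ii)]
The mirror image of a minimizer is a minimizer. It is therefore enough to show that no minimizer is symmetric when $N=2n+1$ is large. Multiplying $D$ by a constant, we may take $f(y)=e^{L|y|}$.

Suppose that $x$ is a symmetric minimizer. Label its points $x_{-n}<\dots<x_n$, so that $x_0=0$, and keep the notation $\Delta_i=x_{i+1}-x_i$ and $b_i=(x_i+x_{i+1})/2$. Since $D(x)\to0$ and $f\ge1$ on $I$, we have $\max_i\Delta_i\to0$ and $x_n\to1$. On $[0,1]$ the potential $V(y)=-Ly$ is smooth, so \eqref{ratio} holds for $1\le i<n$. It gives, uniformly for $0\le i<n$,
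\begin{equation}\label{gapL}
\Delta_i=\Delta_0e^{-Lb_i/3}(1+o(1)).
\end{equation}

By \eqref{AB}, one has $p_iB_i=p_{i+1}A_{i+1}=f(b_i)\Delta_i/2$ at a fixed point. Hence \eqref{hess} and \eqref{jac} yield, for every vector $w$,
\begin{equation}\label{form}
\frac12\,w\cdot\nabla^2D(x)w=\sum_{i=-n}^{n-1}\frac{f(b_i)\Delta_i}{4}(w_{i+1}-w_i)^2+\sum_{i=-n}^np_i(1-A_i-B_i)w_i^2.
\end{equation}
Take $w_i=e^{-L|x_i|/3}-e^{-Lx_n/3}$. Then $w_{\pm n}=0$ and $w_0\to q=1-e^{-L/3}$.

By \eqref{gapL}, the first sum in \eqref{form} is equivalent to
$$2\cdot\frac{\Delta_0^2}{4}\Big(\frac L3\Big)^2\int_0^1e^{-Ly/3}\,dy=\frac{Lq}{6}\Delta_0^2.$$
In the second sum, the terms with $0<|i|<n$ vanish by \eqref{AB}, because $V'$ is constant on these cells. For the central cell,
$$p_0(1-A_0-B_0)=-L\int_{-\Delta_0/2}^{\Delta_0/2}|y|f(y)\,dy\sim-\frac L4\Delta_0^2.$$
So \eqref{form} equals $Lq\Delta_0^2\big(\frac16-\frac q4+o(1)\big)$. The assumption $L>3\ln3$ means that $q>2/3$. The Hessian of $D$ at $x$ thus has a negative direction for large $N$, which contradicts minimality.
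\end{proof}

\end{document}
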